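\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{yhmath}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Kb}{\overline{K}}
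\newcommand{\h}[1]{\widehat{#1}}
\newcommand{\w}[1]{\wideparen{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ho}{\mathbin{\widehat{\otimes}}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\ts}[1]{\texorpdfstring{$#1$}{}}
\newcommand{\be}{\begin{enumerate}[{(}a{)}]}
\newcommand{\ee}{\end{enumerate}}
\newcommand{\qmb}[1]{\quad\mbox{#1}\quad}
\let\le=\leqslant
\let\ge=\geqslant

\begin{document}
\title[Kashiwara's equivalence for singular subvarieties]{$\w\D$-modules on rigid analytic spaces: Kashiwara's equivalence for singular subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon X'\to X$ be a morphism of smooth rigid analytic spaces which sends a closed analytic subset $Z$ into a closed analytic subset $Y$. Both subsets may be singular. We show that $f_+$ is an equivalence between the categories of coadmissible $\w\D$-modules supported on $Z$ and on $Y$ if and only if $Z\to Y$ is finite and bijective on geometric points. We deduce Kashiwara's equivalence for the infinite-order differential operators on any cuspidal subvariety, and show that it fails for all other curves and surfaces. We also disprove the conjecture of Ardakov and Wadsley that $\iota^\natural$ preserves coadmissibility without a support condition.
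\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Coadmissible modules with prescribed support}
Let $X$ be a smooth rigid analytic space over a non-archimedean field $K$ of characteristic zero. Ardakov and Wadsley \cite{AW1} attached to $X$ a sheaf $\w\D_X$ of differential operators of infinite order, and an abelian category $\C_X$ of \emph{coadmissible} $\w\D_X$-modules. For a closed analytic subset $Y$ of $X$, let $\C_X^Y$ be the full subcategory of modules that vanish on $X\setminus Y$. The main theorem of \cite{AW2} is a form of Kashiwara's equivalence: if $Y$ is smooth and $K$ is discretely valued, then $\C^Y_X$ is equivalent to $\C_Y$.

Ardakov \cite{A2} has extended this to equivariant modules and to all fields of mixed characteristic, and Bode \cite{Bode} has extended it to complexes. In both cases the morphism is a closed embedding of smooth spaces. There are also versions for the much larger derived categories of quasi-coherent sheaves on analytic de Rham stacks \cite{RC}, \cite{Soor}, and in mixed characteristic these stacks are known to satisfy arc-descent \cite{ABLRS}. As far as we know, the stacky results do not address exactness or coadmissibility for the morphisms considered below, and we do not use them.

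For algebraic $\D$-modules, closed embeddings are only a special case. The work of Smith and Stafford \cite{SS} on curves, and of Ben-Zvi and Nevins \cite{BZN} in higher dimension, shows that $\D$-modules do not detect cusps; see also \cite[\S 2]{Yang}. These arguments rely on the fact that a section supported on $Y$ is killed by a power of the ideal of $Y$. This is false for coadmissible modules. The purpose of this paper is to find the exact range of Kashiwara's equivalence in the coadmissible setting.

\subsection{Main results}
A morphism $f$ of smooth spaces has an underived pushforward functor $f_+$, which we recall in \S\ref{Push} and \S\ref{GlobalPush}. Our first theorem makes no assumption on $f$ or on the singularities of the supports.

\begin{MainThm}\label{MainA}
Let $f\colon X'\to X$ be a morphism of smooth rigid analytic spaces, and let $Z\subset X'$ and $Y\subset X$ be closed analytic subsets with $f(Z)\subset Y$. Then $f_+$ restricts to an equivalence of categories
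\[\left\{\begin{array}{c}\text{coadmissible $\w\D_{X'}$-modules}\\ \text{supported on $Z$}\end{array}\right\}\stackrel{\cong}{\longrightarrow}\left\{\begin{array}{c}\text{coadmissible $\w\D_X$-modules}\\ \text{supported on $Y$}\end{array}\right\}\]
if and only if $Z\to Y$ is finite and $Z(\Kb)\to Y(\Kb)$ is bijective.
\end{MainThm}

The case where $f$ is a closed embedding, $Z=X'$ and $Y=f(X')$ is \cite[Theorem A]{AW2}, and it is an ingredient in our proof. Theorem \ref{MainA} implies that, for separated $X$, the category $\C^Y_X$ depends only on the seminormalisation of $Y$.

One can also ask whether $\C^Y_X$ is the category of coadmissible modules over a sheaf of differential operators on $Y$ itself. Let $\iota\colon Y\to X$ be the inclusion and let $\I$ be its ideal. Working with right modules, put
\[\w\D_Y:=\iota^{-1}\mathcal{E}nd_{\w\D_X}(\w\D_X/\I\w\D_X)\qmb{and}\iota^\natural\M:=\iota^{-1}\M[\I],\]
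where $\M[\I]$ is the sheaf of sections killed by $\I$. For smooth $Y$ these agree with the objects in \cite{AW2}. Following \cite{BZN}, we call $Y$ \emph{cuspidal} if it is Cohen--Macaulay, its normalisation $\wt Y$ is smooth, and $\wt Y(\Kb)\to Y(\Kb)$ is bijective.

\begin{MainThm}\label{MainB}
Let $Y$ be a closed analytic subset of a smooth space $X$.
\be
\item If $Y$ is cuspidal, then the sections of $\w\D_Y$ over sufficiently small affinoids are Fr\'echet--Stein algebras, and $\iota^\natural$ is an equivalence from $\C^Y_X$ to the category of coadmissible $\w\D_Y$-modules.
\item Suppose that $\M\mapsto\M(V)[\I(V)]$ is exact on $\C_V^{Y\cap V}$ for all sufficiently small affinoids $V\subset X$. Then $Y$ is Cohen--Macaulay, $\wt Y(\Kb)\to Y(\Kb)$ is bijective, and $\wt Y$ is smooth outside a subset of codimension at least three.
\ee
\end{MainThm}

An equivalence of abelian categories is exact. So a curve or a surface satisfies this form of Kashiwara's equivalence locally if and only if it is cuspidal. In higher dimension we do not decide whether the hypothesis of (b) also rules out singularities of $\wt Y$ in codimension three or more.

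Finally, Ardakov and Wadsley conjectured in \cite[\S 6.9]{AW2} that, for smooth $Y$, the formation of $\M(X)[\I(X)]$ commutes with localisation for \emph{every} coadmissible $\M$. Equivalently, $\iota^\natural\M$ would always be coadmissible. We show that the support condition cannot be removed.

\begin{MainThm}\label{MainC}
Let $X=\Sp K\langle x,y\rangle$ and $Y=\{x=0\}$. There is a coadmissible $\w\D_X$-module $\M$ such that $\iota^\natural\M$ is non-zero but has no non-zero global section. In particular, $\iota^\natural\M$ is not coadmissible. If $K$ is discretely valued of mixed characteristic, then $\M$ can be chosen to be weakly holonomic in the sense of \cite{ABW}.
\end{MainThm}

\subsection{Structure of this paper}
Section \ref{Review} collects the facts that we need about coadmissible modules, together with an affinoid version of a result of Ben-Zvi and Nevins.

The analysis is done in Section \ref{Cusp}, which treats the normalisation of the cusp $y^2=x^3$ over a smooth base. For a smooth divisor, the proof in \cite[\S 4.8]{AW2} uses a transverse vector field to project a module onto the elements killed by the equation of the divisor. The cusp has no such vector field. We build a projector by interpolation with integer-valued polynomials. This gives linear bounds on orders and exponential bounds on denominators, which is what convergence requires.

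In Section \ref{Affinoids} we reduce every finite bijection of affinoids to that one example, using Swan's description of subintegral ring extensions. Section \ref{Main} contains the proofs of Theorems \ref{MainA}--\ref{MainC}. The appendix proves a finiteness criterion for bijective morphisms.

\subsection{Conventions}
The field $K$ has characteristic zero and is complete for a non-trivial non-archimedean absolute value. We assume that it is either discretely valued or of mixed characteristic, because the results quoted in Section \ref{Review} are documented in these cases. We fix $\pi\in K$ with $0<|\pi|<1$, and write $\bD$ for the closed unit disc.

The spaces in the main theorems are quasi-separated, and have an admissible affinoid covering in which each member meets only finitely many others. Closed analytic subsets carry their reduced structure. We identify sheaves on a rigid space with sheaves on the associated adic space. Modules are \emph{right} modules unless we say otherwise; the left-module statements follow by side-switching as in \cite[\S 3]{AW2}.

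\section{Review of coadmissible modules and pushforward}\label{Review}

\subsection{Small affinoids}\label{Small}
We call a smooth affinoid $X=\Sp A$ \emph{small} if $\Omega^1_X$ has a basis of the form $dx_1,\ldots,dx_d$. Products and affinoid subdomains of small affinoids are small, and every smooth space has a basis of small affinoids. Let $\partial_1,\ldots,\partial_d$ be the dual vector fields, and let $D=\D(X)$ be the ring of differential operators of finite order. For $n\gg0$, the completion $U_n$ of $D$ for the norm
\[\Big|\sum a_\alpha\partial^\alpha\Big|_n=\max_\alpha|a_\alpha|\,|\pi|^{-n|\alpha|}\]
is a Noetherian Banach algebra. The algebra $U=\w\D(X)=\varprojlim U_n$ is Fr\'echet--Stein, and it is flat over $A$ on both sides.

A \emph{Fr\'echet module} is a Fr\'echet space with a continuous action, and $\ho$ denotes the Hausdorff completed projective tensor product. We use the following facts from \cite[\S 3]{ST}, \cite[\S\S 7--9]{AW1} and \cite[Corollary A.6]{BB}; for non-discrete valuations see \cite{A1} and \cite{Bode}.
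\begin{itemize}
\item The functors $M\mapsto M_n:=M\otimes_UU_n$ are exact. They identify coadmissible $U$-modules with compatible families of finitely generated $U_n$-modules.
\item Coadmissible modules are Fr\'echet modules, and maps between them are continuous with closed image. A quotient by a closed submodule is coadmissible. In particular, finitely generated Fr\'echet modules are coadmissible.
\item Taking global sections identifies $\C_X$ with the category of coadmissible $U$-modules, and $\M(X_1)=\M(X)\ho_U\w\D(X_1)$ for affinoid subdomains $X_1$.
\item Let $W=\varprojlim W_n$ be Fr\'echet--Stein, and let $P$ be a $U$-coadmissible $(W,U)$-bimodule. If $N$ is a coadmissible $W$-module, then $N\ho_WP$ is coadmissible, and
\begin{equation}\label{Levels}
(N\ho_WP)_k=N\otimes_WP_k=N_n\otimes_{W_n}P_k
\end{equation}
for every $n$ large enough that $W_n$ acts on $P_k$.
\end{itemize}

\subsection{Supports}\label{Supports}
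Let $M$ be a Fr\'echet $U$-module. We call $g\in A$ \emph{quasi-nilpotent} on $M$ if $m(\lambda g)^k\to0$ for all $m\in M$ and $\lambda\in K$. By the Banach--Steinhaus theorem, this holds if and only if for every continuous seminorm $q$ and every $\epsilon>0$ there is a continuous seminorm $q'$ with
\begin{equation}\label{QN}
q(mg^k)\le\epsilon^kq'(m)\qmb{for all}m\in M,\ k\ge0.
\end{equation}

\begin{lem}[{cf.\ \cite[Corollary 6.6]{AW2}}]
A module $\M\in\C_X$ is supported on $\{g=0\}$ if and only if $g$ is quasi-nilpotent on $M=\M(X)$.
\end{lem}
\begin{proof}
The domains $X(1/h)$, for $h\in K^\times g$, cover $\{g\ne0\}$ admissibly. If $g$ is quasi-nilpotent, then $m\otimes u=mh^k\otimes h^{-k}u\to0$ in $\M(X(1/h))$, so this module is zero. Conversely, if $\M$ vanishes on $X(1/h)$, then $M=\M(X(h))$ by the sheaf property, so each sequence $(mh^k)_k$ is bounded. This holds for all $h\in K^\times g$, so $g$ is quasi-nilpotent.
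\end{proof}

\subsection{Pushforward between small affinoids}\label{Push}
Let $f\colon X'=\Sp A'\to X$ be a morphism of small affinoids and let $W=\w\D(X')$. Vector fields $\xi$ on $X'$ act on $P(f):=A'\ho_AU$ by the chain rule:
\[\xi\cdot(b\otimes u)=\xi(b)\otimes u+\sum_ib\,\xi(f^*x_i)\otimes\partial_iu.\]
They act by bounded operators on each $A'\ho_AU_k$, so $P(f)$ is a Fr\'echet $(W,U)$-bimodule. If $f$ is finite, then $P(f)=A'\otimes_AU$ is a $U$-coadmissible bimodule. For any Fr\'echet $W$-module $N$ we put
\[f_+N:=N\ho_WP(f).\]
If $h$ is a morphism from $X$ to a third small affinoid, then $P(f)\ho_UP(h)=A'\ho_AP(h)=P(hf)$. Hence
\begin{equation}\label{Trans}
(hf)_+=h_+f_+.
\end{equation}
If $X_1\subset X$ is an affinoid subdomain and $f_1\colon X_1'\to X_1$ is the base change of $f$, then $P(f)\ho_U\w\D(X_1)=P(f_1)$. Hence
\begin{equation}\label{BC}
(f_+N)\ho_U\w\D(X_1)=f_{1+}\big(N\ho_W\w\D(X_1')\big).
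\end{equation}

\begin{thm}[{\cite[Theorem 6.10]{AW2}, \cite[Theorem B]{A2}}]
If $f$ is a closed embedding of small affinoids with ideal $I$, then $f_+\colon\C_{X'}\to\C_X^{f(X')}$ is an equivalence with inverse $M\mapsto M[I]$.
\end{thm}

\subsection{Pushforward in general}\label{GlobalPush}
Let $f\colon X'\to X$ be a morphism of smooth spaces and let $\N\in\C_{X'}$. A \emph{chart} is a pair of small affinoids $V'\subset X'$ and $V\subset X$ with $f(V')\subset V$. For fixed $V$, the rule
\[T(V'):=(V'\to V)_+\,\N(V')\]
defines a presheaf on a basis of $f^{-1}V$. Its value on $V'$ does not change if $V$ is replaced by an affinoid subdomain containing $f(V')$. So the associated sheaves glue to a sheaf $\T$ of $f^{-1}\w\D_X$-modules on $X'$, and we put $f_+\N:=f_*\T$. This is the usual formula $f_*(\N\ho_{\w\D_{X'}}\w\D_{X'\to X})$. We will see in \S\ref{ProofA} that, for finite bijections, it is computed by the functors of \S\ref{Push}.

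\subsection{Operators of finite order}\label{FiniteOrder}
The next result and the idea of its proof are due, for algebraic varieties, to Ben-Zvi and Nevins \cite{BZN}.

\begin{lem}
Let $X=\Sp A$ be small, and let $\wt Y=\Sp\wt B$ be smooth. Let $\wt Y\to X$ be finite and injective on $\Kb$-points, with image $Y=\Sp B$. Suppose that $B$ is Cohen--Macaulay.
\be
\item Each of the $D$-modules $B\otimes_AD$ and $\wt B\otimes_AD$ is a direct summand of a finite direct sum of copies of the other.
\item $\End_D(\wt B\otimes_AD)=\D(\wt Y)$.
\ee
\end{lem}
\begin{proof}
We may assume that $X$ and $Y$ have pure dimensions $n$ and $d$. Let $J\subset A\ho_KA$ be the ideal of the diagonal. By injectivity, $J$ cuts out the diagonal of $\wt Y\times\wt Y$ set-theoretically.

(a) The ideal of the latter diagonal is locally generated by $d$ elements, so $H^i_J(\wt B\ho_K\wt B)=0$ for $i>d$. For finitely generated modules over a Noetherian ring, an inclusion of supports implies the corresponding inequality of $J$-cohomological dimensions \cite[Theorem 2.2]{DNT}. So, for $i>d$, the functor $H^i_J$ kills every finitely generated $A\ho_KA$-module supported on $Y\times Y$.

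Let $G$ be $B$ or $\wt B$. Since $G$ is Cohen--Macaulay, $R\Hom_A(G,A)=G^*[d-n]$ for a module $G^*$. The coordinates on $X$ give a bimodule isomorphism $D\cong R\Gamma_J(A\ho_KA)[n]$, which is the Grothendieck--Sato formula. For any finitely generated $A$-module $G'$ supported on $Y$, we obtain
\[R\Hom_A(G,G'\otimes_AD)=G'\otimes^L_AD\otimes^L_AG^*[d-n]=R\Gamma_J(G'\ho_KG^*)[d].\]
This complex has no cohomology in positive degrees.

Every finitely generated $D$-module $M$ supported on $Y$ is a quotient of some $G'\otimes_AD$. As $G$ has finite projective dimension, descending induction on $i$ gives $\Ext^i_A(G,M)=0$ for all $i>0$. So $G\otimes_AD$ is projective in the Noetherian category of these modules. It is a generator, because $G$ has support $Y$ and therefore $\Hom_A(G,M)\neq0$ whenever $M\ne0$. This proves (a).

(b) The module $\wt B\otimes_AD$ consists of the differential operators $A\to\wt B$. Its endomorphisms are given by composition with the continuous $K$-linear endomorphisms of $\wt B$ that are killed by a power of $J$. These are exactly the endomorphisms killed by a power of the diagonal ideal of $\wt B\ho_K\wt B$.
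\end{proof}

\section{Kashiwara's equivalence for the cusp}\label{Cusp}

In this section $\nu\colon\bD\to\bD^2$ is the map $t\mapsto(x,y)=(t^2,t^3)$, and
\[g:=(y^2-x^3)/4.\]

\subsection{A differential trivialisation}\label{Triv}
Grade the ring $\Lambda:=\bZ[x,y,g]\subset\bQ[x,y]$ by giving $x$, $y$ and $g$ the weights $2$, $3$ and $6$. It is free over $\bZ[g]$ on the monomials $x^a$ and $x^ay$. Let $S:=\bZ[t^{\pm1}][[g]]$, and put
\[u:=g/t^6\qmb{and}w:=\sqrt{1+4u}\in1+u\bZ[[u]].\]
We embed $\Lambda$ in $S$ by $x\mapsto t^2$ and $y\mapsto t^3w$. Then $\Lambda/g\Lambda=\bZ[t^2,t^3]\subset S/gS$, so $\Lambda\cap g^kS=g^k\Lambda$ for all $k$. Let $\theta=t\,d/dt$ act $\bZ[[g]]$-linearly on $S$.

\begin{lem}
There are integer-valued polynomials $c_j$, with $c_0=1$ and $\deg c_j\le7j$, such that the $\bZ[[g]]$-linear automorphism
\[\Phi:=\sum_{j\ge0}u^jc_j(\theta)\]
of $S$ maps $\bZ[t^2,t^3][g]$ onto $\Lambda$, preserving weights.
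\end{lem}
\begin{proof}
Let $\Gamma=\{0,2,3,4,\ldots\}$. For $k\in\Gamma$, let $d_k$ be the largest $j$ with $k-6j\in\Gamma$. The weight space $\Lambda_k$ has the basis $t^kw^\epsilon u^j$, $0\le j\le d_k$, where $\epsilon\in\{0,1\}$ is the parity of $k$. So any $d_k+1$ integers occur as the coefficients of $1,u,\ldots,u^{d_k}$ in exactly one element of $t^{-k}\Lambda_k\subset\bZ[[u]]$.

Suppose that $j\ge1$ and that $c_0,\ldots,c_{j-1}$ have been chosen. For each $k\in\Gamma$ with $d_k<j$, let $\phi_k\in t^{-k}\Lambda_k$ be the element with initial coefficients $c_0(k),\ldots,c_{d_k}(k)$. All these $k$ lie in $\{0,\ldots,6j+1\}$. By Newton interpolation, there is an integer-valued polynomial $c_j$ of degree at most $6j+1$ whose value at each of them is the coefficient of $u^j$ in $\phi_k$.

With these choices, $\Phi(t^k)=t^k\phi_k\in\Lambda_k$ for all $k\in\Gamma$. Since $\Phi\equiv1\bmod g$, it is an automorphism of $S$, and induction on the weight shows that the image of $\bZ[t^2,t^3][g]$ is all of $\Lambda$.
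\end{proof}

\subsection{Estimates}\label{Est}
Until the end of \S\ref{Frechet}, put $A=K\langle x,y\rangle$, $D=\D(\bD^2)$, $U=\w\D(\bD^2)$ and $W=\w\D(\bD)$. We use the Gauss norm on $A$. A sequence $(F_k)_{k\ge0}$ in $D$ is \emph{moderate} if for each $n$ there is a constant $C$ such that $|F_k|_n\le C^{k+1}$ for all $k$.

\begin{prop}
There are moderate sequences $(E_i)$, $(\Delta_j)$, $(F_k)$ and $(G_k)$ such that $E_0\in1+gD$ and, for all $k$,
\[\sum_{i<k}g^iE_i\,g=g^kF_k\qmb{and}\sum_{i,j<k}g^{i+j}E_i\Delta_j=1+g^kG_k.\]
\end{prop}
\begin{proof}
Let $r_j\colon S\to\bZ[t^{\pm1}]\subset S$ take the coefficient of $g^j$, and put $e_j:=\Phi r_j\Phi^{-1}$. By Lemma \ref{Triv}, $e_j$ preserves $\Lambda$ and lowers weights by $6j$. Since $\Phi$ commutes with $g$,
\begin{equation}\label{Formal}
e_0g=0,\qquad e_0e_j=e_j\qmb{and}\sum_jg^je_j=1.
\end{equation}
Like every linear endomorphism of $\bQ[x,y]$, the map $e_j$ has an expansion
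\[e_j=\sum_\alpha a_{j,\alpha}\,\partial^\alpha/\alpha!.\]
Here $a_{j,\alpha}$ is the value at $1$ of the operator obtained from $e_j$ by taking $\alpha_1$ commutators with $x$ and $\alpha_2$ commutators with $y$. So $a_{j,\alpha}$ lies in $\Lambda$ and has weight at most $3|\alpha|$. We claim that
\begin{equation}\label{Div}
a_{j,\alpha}\in g^k\Lambda\qmb{whenever}|\alpha|\ge8(j+k).
\end{equation}

Consider the series $\sum g^iA_i$ in which $A_i$ is a differential operator on $\bQ[t^{\pm1}]$ of order at most $7i$. They form a ring containing $\Phi$. The geometric series shows that it also contains $\Phi^{-1}$. Write $\Phi^{\pm1}=\sum g^iA_i^\pm$. Then for $k\ge1$,
\[e_j\equiv\sum_{l<k}\sum_{i\le j}g^lA^+_lA^-_ir_{j-i}\mod g^k.\]
This map $S\to S/g^kS$ is killed by $7(j+k)$ commutators with $t$. It vanishes on $g^{j+1}S$, so it is also killed by $j+k$ commutators with $g$, and its commutators with elements of $S$ depend only on their classes modulo $g^{j+k}$. The ring $S/g^{j+k}S$ is generated by $t^{\pm1}$ and $g$. Hence any $8(j+k)$ commutators with elements of $S$ kill the map, and (\ref{Div}) follows.

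We may therefore define operators with polynomial coefficients by
\[E_i:=\sum_{8i\le|\alpha|<8i+8}g^{-i}a_{0,\alpha}\frac{\partial^\alpha}{\alpha!}\qmb{and}\Delta_j:=\sum_{|\alpha|<8j+8}a_{j,\alpha}\frac{\partial^\alpha}{\alpha!}.\]
An element of $\Lambda$ of weight at most $3|\alpha|$ lies in $2^{-|\alpha|}\bZ[x,y]$, and $|1/\alpha!|$ grows at most exponentially in $|\alpha|$. So both sequences are moderate.

We have $e_0=\sum g^iE_i$, and $E_0\in1+gD$ because $e_0\equiv1\bmod g$. By (\ref{Div}), $e_j-\Delta_j$ takes values in $g\bQ[x,y]$, so $e_j=e_0\Delta_j$ by (\ref{Formal}). Using (\ref{Formal}) again, the operators
\[\sum_{i<k}g^iE_ig\qmb{and}\sum_{i,j<k}g^{i+j}E_i\Delta_j-1\]
take values in $g^k\bQ[x,y]$. So their coefficients are divisible by $g^k$, and this defines $F_k$ and $G_k$. These sequences are moderate, because $|g^kF|_n=|g|^k|F|_n\ge|F|_n$ for all $F\in D$.
\end{proof}

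\subsection{The projector onto \ts{M[g]}}\label{Proj}
Let $\F$ be the category of Fr\'echet $U$-modules on which $g$ is quasi-nilpotent, with continuous maps.

\begin{prop}
Let $M\in\F$.
\be
\item The formula $e(m):=\sum_img^iE_i$ defines a continuous $K$-linear projection of $M$ onto $M[g]$, which is natural in $M$.
\item $m=\sum_je(mg^j)\Delta_j$ for every $m\in M$.
\item A morphism $\varphi\colon M\to M'$ in $\F$ is an isomorphism if $M[g]\to M'[g]$ is bijective.
\ee
\end{prop}
\begin{proof}
Let $q$ be a continuous seminorm. Continuity of the action gives $q(mF)\le q_1(m)|F|_n$ for some $n$ and some continuous seminorm $q_1$. So, by (\ref{QN}), for each moderate sequence $(H_k)$ there is a continuous seminorm $q'$ with $q(mg^kH_k)\le2^{-k}q'(m)$. Hence $e$ is well defined and continuous. By Proposition \ref{Est}, $e(m)g=\lim mg^kF_k=0$, and $e(m)=mE_0=m$ if $mg=0$. This proves (a).

In the same way, $mg^{i+j}E_i\Delta_j\to0$ as $i+j\to\infty$, so this family can be summed in any order. Its sum is $\lim(m+mg^kG_k)=m$, which gives (b).

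For (c), suppose that $\varphi(m)=0$. Then each $e(mg^j)$ is zero, so $m=0$ by (b). Now let $m'\in M'$, and let $m_j\in M[g]$ be the preimage of $e(m'g^j)$. By (\ref{QN}) and the open mapping theorem, $\lambda^jm_j\to0$ for every $\lambda\in K$. So $\sum m_j\Delta_j$ converges, and its image is $m'$.
\end{proof}

\subsection{The equivalence for Fr\'echet modules}\label{Frechet}
Let $P:=P(\nu)=K\langle t\rangle\otimes_AU$. For $M\in\F$, put $\nu^\natural M:=\Hom_U(P,M)$. Evaluation at the generators $1$ and $t$ identifies this with a closed subspace of $M^2$. The left action of $W$ on $P$ makes it a Fr\'echet $W$-module.

\begin{thm}
The functors $\nu_+$ and $\nu^\natural$ are inverse equivalences between Fr\'echet $W$-modules and $\F$. Moreover, for some $r$, the Fr\'echet space $\nu^\natural M$ is a direct summand of $M^r$, naturally in $M\in\F$.
\end{thm}
\begin{proof}
By Lemma \ref{Supports}, $P$ lies in $\F$. The estimate (\ref{QN}) passes to $N\ho_WP$, so $\nu_+$ takes values in $\F$. It is left adjoint to $\nu^\natural$.

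By Lemma \ref{FiniteOrder}(a), $P^0:=K\langle t\rangle\otimes_AD$ is a direct summand of some $(D/gD)^r$. So $\nu^\natural M$ is naturally a direct summand of $M[g]^r$. Composing with $e$, we obtain natural continuous maps
\[\nu^\natural M\stackrel{\sigma_M}{\longrightarrow}M^r\stackrel{\rho_M}{\longrightarrow}\nu^\natural M\qmb{with}\rho_M\sigma_M=1.\]

We next show that $W\to\nu^\natural P$ is an isomorphism. The element $g$ acts locally nilpotently on the dense subspace $P^0$ of $P$, so $e$ preserves $P^0$. Hence $\rho_P$ maps $(P^0)^r$ into $\End_D(P^0)$, which is $\D(\bD)$ by Lemma \ref{FiniteOrder}(b). So $W$ has dense image in $\nu^\natural P$.

To see that the image is closed, write elements of $P$ as power series over $K\langle t\rangle$ in commuting variables $\xi=\partial_x$ and $\eta=\partial_y$. Then $\partial_t$ acts as $d/dt+2t\xi+3t^2\eta$. So $\partial_t^k\cdot1$ is the sum of $(2t\xi+3t^2\eta)^k$ and terms of lower degree in $\xi,\eta$ with coefficients in $\bZ[t]$. The linear form $2t\xi+3t^2\eta$ is non-zero over the residue field, whatever its characteristic. Therefore the map $W\to P$, $a\mapsto a\cdot1$, is an isometry for the norms $|\cdot|_n$ with $n\ge1$. It follows that $W=\nu^\natural P$.

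Now let $M=N\ho_WP$ for a Fr\'echet $W$-module $N$. By naturality, the idempotent $\sigma_P\rho_P$ is left $W$-linear. Naturality for the maps $P\to M$, $p\mapsto v\otimes p$, shows that $\sigma_M\rho_M=1\ho\sigma_P\rho_P$. Taking images gives $\nu^\natural M=N\ho_W\nu^\natural P=N$. So the unit of the adjunction is an isomorphism.

By the other half of Lemma \ref{FiniteOrder}(a), $M[g]$ is naturally a direct summand of a finite sum of copies of $\nu^\natural M$. So $\nu^\natural$ reflects isomorphisms by Proposition \ref{Proj}(c). The triangle identity now shows that the counit is an isomorphism.
\end{proof}

\subsection{Coadmissibility}\label{Coad}
Let $X$ be a small affinoid. We now change notation: $\nu$ denotes the map $X\times\bD\to X\times\bD^2$, and $W$, $U$ and $P$ are the corresponding algebras and bimodule. They are obtained from the previous ones by applying $\w\D(X)\ho_K-$. The functors $\nu_+$ and $\nu^\natural=\Hom_U(P,-)$, with their unit and counit, commute with forgetting the action of $\w\D(X)$. So Theorem \ref{Frechet} remains true.

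\begin{thm}
The functor $\nu_+$ is an equivalence from $\C_{X\times\bD}$ to $\C_{X\times\bD^2}^{\{g=0\}}$, with inverse $\nu^\natural$.
\end{thm}
\begin{proof}
The functor $\nu_+$ preserves coadmissibility by \S\ref{Small}, and it is fully faithful by Theorem \ref{Frechet}. It remains to prove essential surjectivity.

We first compare the Banach completions on the two sides. The map $\rho_P\colon P^r\to W$ is continuous, left $W$-linear and surjective. So for each $n$ there is a $k(n)$ such that it extends to a left $W$-linear map $P_k^r\to W_n$ for all $k\ge k(n)$. Choose $p\in P^r$ with $\rho_P(p)=1$. For a coadmissible $W$-module $L$, the canonical map $L\to L_n$ then factors through $L\otimes_WP_k^r$, by $v\mapsto v\otimes p$. By (\ref{Levels}),
\begin{equation}\label{Compare}
L_n=0\qmb{whenever}(\nu_+L)_k=0\mbox{ for some }k\ge k(n).
\end{equation}

Let $M$ be a coadmissible $U$-module supported on $\{g=0\}$. By Lemma \ref{Supports} and Theorem \ref{Frechet}, the images of the $U$-linear maps $P\to M$ span a dense submodule. Each $M_k$ is Noetherian and all its submodules are closed, so finitely many of these images generate $M_k$. Hence there is an increasing chain of submodules $M^{(k)}\subset M$, each a quotient of a finite direct sum of copies of $P$, with $(M^{(k)})_k=M_k$.

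The functor $\nu^\natural$ is exact, being a direct summand of $M\mapsto M^r$. So $N^{(k)}:=\nu^\natural M^{(k)}$ is a finitely generated Fr\'echet $W$-module, and is therefore coadmissible. Moreover,
\[\nu_+(N^{(k+1)}/N^{(k)})=M^{(k+1)}/M^{(k)}.\]
By (\ref{Compare}), the chain $(N^{(k)})_n$ is stationary for $k\ge k(n)$. Its stable values form a compatible family, and so define a coadmissible $W$-module $N$. Given $l$, choose $n$ as in (\ref{Levels}) and then take $k$ large. We obtain
\[(\nu_+N)_l=N_n\otimes_{W_n}P_l=(\nu_+N^{(k)})_l=(M^{(k)})_l=M_l.\]
These identifications are compatible as $l$ varies, so $\nu_+N\cong M$.
\end{proof}

\section{Kashiwara's equivalence for affinoids}\label{Affinoids}

\subsection{Good morphisms}\label{Good}
In this section a \emph{pair} $(X,Y)$ is a small affinoid with a closed analytic subset. A morphism $f\colon(X',Z)\to(X,Y)$ is a morphism $X'\to X$ with $f(Z)\subset Y$.

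\begin{defn}
The morphism $f$ is \emph{good} if the functor $f_+$ of \S\ref{Push} restricts to an equivalence $\C^Z_{X'}\to\C^Y_X$.
\end{defn}

\begin{lem}\hfill
\be
\item Suppose that $f$ is good. Then $hf$ is good if and only if $h$ is good.
\item If $X_1\subset X$ is an affinoid subdomain containing $Y$, then $(X_1,Y)\to(X,Y)$ is good.
\item If $f$ is a closed embedding or the map $\nu$ of \S\ref{Coad}, and $f(Z)=Y$, then $f$ is good.
\ee
\end{lem}
\begin{proof}
(a) This follows from (\ref{Trans}).

(b) The covering $\{X_1,X\setminus Y\}$ is admissible, because $X_1$ contains a tubular neighbourhood of $Y$ by \cite[Proposition A.2]{AW2}. So restriction is an equivalence $\C^Y_X\to\C^Y_{X_1}$ which does not change global sections. Here the pushforward is restriction of scalars, so it is the inverse equivalence.

(c) By Theorem \ref{Push} or Theorem \ref{Coad}, $f_+$ is an equivalence $\C_{X'}\to\C_X^{f(X')}$. If $N$ is supported on $Z$, then $f_+N$ is supported on $Y$ by (\ref{BC}). Conversely, in both cases $N$ is a closed $\O(X)$-submodule of $(f_+N)^2$. If $f_+N$ is supported on $Y$, then Lemma \ref{Supports} shows that $N$ is supported on $f^{-1}(Y)=Z$.
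\end{proof}

\subsection{Elementary projections}\label{Elem}
Let $t$ be the coordinate on $\bD$.

\begin{prop}
Let $p\colon(X\times\bD,Z)\to(X,Y)$ be the projection. Suppose that $p(Z)=Y$, and that there are $a,b\in\O(X)$ with $t^2=a$ and $t^3=b$ on $Z$. Then $p$ is good.
\end{prop}
\begin{proof}
We have $|a|,|b|\le1$ on $Y$. By Lemma \ref{Good}(a) and (b), we may replace $X$ by the Weierstrass domain $X(a,b)$. Then $\gamma=(\mathrm{id},a,b)$ is a section of the projection $q\colon X\times\bD^2\to X$. By Lemma \ref{Good}(c), $\gamma\colon(X,Y)\to(X\times\bD^2,\gamma Y)$ is good. Since $q\gamma=\mathrm{id}$, the morphism $q\colon(X\times\bD^2,\gamma Y)\to(X,Y)$ is good too.

The hypotheses say that $\nu(Z)=\gamma Y$. So $\nu\colon(X\times\bD,Z)\to(X\times\bD^2,\gamma Y)$ is good by Lemma \ref{Good}(c), and hence so is $p=q\nu$.
\end{proof}

\subsection{Finite bijections}\label{AffThm}
We will use the following theorem of Swan \cite[\S 2]{Swan}; see also \cite[Tag 0CND]{Stacks}. Let $B\subset B'$ be a finite ring extension which is bijective on prime spectra and induces isomorphisms on all residue fields. Then $B'=B[t_1,\ldots,t_r]$ for elements satisfying
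\begin{equation}\label{Sub}
t_i^2,\ t_i^3\in B[t_1,\ldots,t_{i-1}]\qmb{for all}i.
\end{equation}

\begin{thm}
A morphism of pairs $f\colon(X',Z)\to(X,Y)$ is good if $Z\to Y$ is finite and bijective on $\Kb$-points.
\end{thm}
\begin{proof}
Put $B=\O(Y)$ and $B'=\O(Z)$. These rings are reduced and Jacobson, so $B\subset B'$. The diagonal of $\Spec B'\to\Spec B$ contains every closed point, so it is surjective. Hence this morphism is bijective with purely inseparable residue field extensions. These extensions are trivial in characteristic zero, so Swan's theorem applies.

Multiplying the $t_i$ by powers of $\pi$ preserves (\ref{Sub}), so we may lift them to power-bounded functions on $X'$. Append power-bounded affinoid generators $t_{r+1},\ldots,t_s$ of $\O(X')$. The restrictions of $t_1,\ldots,t_s$ to $Z$ still satisfy (\ref{Sub}). Now $f$ factors as
\[(X',Z)\to(X\times\bD^s,Z_s)\to(X\times\bD^{s-1},Z_{s-1})\to\cdots\to(X,Y),\]
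where $Z_i=\Sp B[t_1,\ldots,t_i]$ is the image of $Z$. The first map is the closed embedding $(f,t_1,\ldots,t_s)$, so it is good by Lemma \ref{Good}(c). The others are good by Proposition \ref{Elem}.
\end{proof}

\section{Main results}\label{Main}

\subsection{Proof of Theorem \ref{MainA}}\label{ProofA}
Suppose first that $Z\to Y$ is finite and bijective on $\Kb$-points. By Proposition \ref{Bij}, it is a homeomorphism of adic spaces. Call a chart $(V',V)$ \emph{adapted} if $Z\cap V'=Z\cap f^{-1}V$.

Let $z$ be an adic point of $Z$, and let $(V_0',V_0)$ be a chart with $z\in V_0'$. The set $f(Z\setminus V_0')$ is closed and does not contain $f(z)$, so it misses some rational subdomain $V$ of $V_0$ containing $f(z)$. Then $(V_0'\cap f^{-1}V,V)$ is adapted. So adapted charts give a neighbourhood basis at every point of $Z$.

Fix an adapted chart $(V',V)$ and a module $\N\in\C^Z_{X'}$, and use the notation of \S\ref{GlobalPush}. By Theorem \ref{AffThm}, $T(V')=\M(V)$ for some $\M\in\C_V^{Y\cap V}$. If $(V_1',V_1)$ is a smaller adapted chart, then
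\[\M(V_1)=T(V'\cap f^{-1}V_1)=T(V_1').\]
The first equality is (\ref{BC}), and the second follows from (\ref{Trans}) and the proof of Lemma \ref{Good}(b). The sheaf $\T$ is supported on $Z$, so we obtain a morphism $\M\to(f_+\N)|_V$. On the stalk at $f(z)$ it is the isomorphism $\varinjlim T(V_1')=\T_z$, and both sheaves vanish outside $Y$. Hence $(f_+\N)|_V=\M$.

Restriction from $f^{-1}V$ to $V'$ is an equivalence on coadmissible modules supported on $Z$. So, by Theorem \ref{AffThm}, $f_+$ is an equivalence over $V$ and over each of its affinoid subdomains. Over $X\setminus Y$ both categories are zero. Coadmissible modules and their morphisms glue, so $f_+$ is an equivalence over $X$.

Conversely, suppose that $f_+$ is an equivalence $\C^Z_{X'}\to\C^Y_X$. For a classical point $z$ with residue field $K(z)$, put $\delta_z:=K(z)\otimes_\O\w\D$. By Theorem \ref{Push}, this is a simple coadmissible module with support $\{z\}$. The definition of $f_+$ gives
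\[f_+\delta_z=\delta_{f(z)}^{\oplus[K(z):K(f(z))]}.\]
So $f$ is injective on the classical points of $Z$ and preserves their residue fields. That is, $Z(\Kb)\to Y(\Kb)$ is injective.

Next, suppose that $Z\cap f^{-1}V$ is not quasi-compact for some small $V\subset X$. Fix an admissible affinoid covering of $X'$ in which each member meets only finitely many others. Then $Z\cap f^{-1}V$ meets infinitely many members. So it contains distinct classical points $z_1,z_2,\ldots$, only finitely many of which lie in each member. The sheaf $\N=\bigoplus\delta_{z_i}$ belongs to $\C^Z_{X'}$. The coadmissible module $M=(f_+\N)(V)$ then has an increasing chain of direct summands $\bigoplus_{i\le k}\delta_{f(z_i)}(V)$. Each $K(f(z_i))\otimes_AU_n$ is non-zero, so $M_n$ is not Noetherian. This contradiction shows that $Z\to X$ is quasi-compact.

Suppose that a classical point $y\in Y$ does not lie in $f(Z)$, and choose a small $V$ containing it. Generators of the ideal of $y$ have no common zero on the quasi-compact space $Z\cap f^{-1}V$, so the maximum of their absolute values is bounded away from zero there. Hence $f(Z)$ misses an affinoid neighbourhood of $y$. Every $f_+\N$ vanishes on that neighbourhood, so $\delta_y$ is not in the essential image. This is a contradiction. Thus $Z(\Kb)\to Y(\Kb)$ is bijective, and $Z\to Y$ is finite by Proposition \ref{Bij}. \qed

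\begin{cor}
For $i=1,2$, let $Y_i$ be a closed analytic subset of a smooth separated space $X_i$. Suppose that there are finite morphisms $Z\to Y_1$ and $Z\to Y_2$ which are bijective on $\Kb$-points. Then $\C^{Y_1}_{X_1}\cong\C^{Y_2}_{X_2}$.
\end{cor}
\begin{proof}
Apply Theorem \ref{MainA} to the two projections from $X_1\times X_2$, with the image of $Z$ as the support.
\end{proof}

\subsection{Proof of Theorem \ref{MainB}(a)}\label{ProofBa}
Let $\nu\colon\wt Y\to X$ be induced by the normalisation. By \S\ref{ProofA}, the small affinoids $V=\Sp A$ for which $\wt V=\nu^{-1}V=\Sp\wt B$ is small form a basis for $X$. Fix one, and put $B=\O(Y\cap V)$ and $W=\w\D(\wt V)$.

By Lemma \ref{FiniteOrder}, $B\otimes_AD\cong\epsilon(\wt B\otimes_AD)^r$ for an idempotent $\epsilon\in M_r(\D(\wt V))$ which generates the unit two-sided ideal. Thus $B\otimes_AU\cong\nu_+(\epsilon W^r)$. Since $\nu_+$ is fully faithful,
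\[\w\D_Y(Y\cap V)=\epsilon M_r(W)\epsilon\qmb{and}(\nu_+N)[\I(V)]=\Hom_W(\epsilon W^r,N)=N^r\epsilon\]
for every coadmissible $W$-module $N$.

The Banach algebras $\epsilon M_r(W_n)\epsilon$ are Morita equivalent to the $W_n$, compatibly in $n$. So their limit $\w\D_Y(Y\cap V)$ is Fr\'echet--Stein, and $N\mapsto N^r\epsilon$ is an equivalence on coadmissible modules. The same $\epsilon$ serves for all affinoid subdomains of $V$, so this equivalence commutes with localisation.

As in the smooth case, a $\w\D_Y$-module is called coadmissible if it is locally the localisation of a coadmissible module. We have shown that $\iota^\natural\nu_+$ is an equivalence from $\C_{\wt Y}$ to the category of these sheaves. By Theorem \ref{MainA}, $\nu_+\colon\C_{\wt Y}\to\C^Y_X$ is an equivalence, so $\iota^\natural$ is one as well. \qed

\subsection{A consequence of exactness}\label{Free}
Assume the hypothesis of Theorem \ref{MainB}(b), and let $y$ be a classical point of $Y$. For a finite extension $L/K$, a coadmissible $\w\D(V_L)$-module is coadmissible over $\w\D(V)$. So exactness passes to $V_L$ and to its connected components, and these give a neighbourhood basis at each point above $y$. We may therefore make finite extensions of $K$, and assume that $y$ is $K$-rational.

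Let $V=\Sp A$ be a small neighbourhood of $y$ on which exactness holds. Write $B=A/I=\O(Y\cap V)$ and $R=\End_U(B\otimes_AU)$. Let $\fr m\subset B$ be the ideal of $y$, and denote $\fr m$-adic completion by a hat. The ring $R$ contains $B$ and $\Der_K(B)$.

\begin{lem}
Let $F$ be a left $R$-module which is finitely generated over $B$. Then there is an isomorphism of $\h B$-modules $\h F\cong\h B\otimes_KF/\fr mF$ which commutes with $\Der_K(B)$.
\end{lem}
\begin{proof}
Generators of $\fr m$ give an exact sequence
\[(B\otimes_AU)^s\to B\otimes_AU\to\delta_y(V)\to0.\]
By exactness, $R/\fr mR\cong\delta_y(V)[I]$. The right-hand side is a space of linear functionals on $B$, and $a\in R$ corresponds to $b\mapsto a(b)(y)$. This space contains the space $E$ of functionals that kill a power of $\fr m$. Moreover $E$ is stable under $B$ and $\Der_K(B)$, and its dual is $\h B$. So the action $R/\fr mR\times F\to F/\fr mF$ induces a map
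\[F\to\Hom_K(E,F/\fr mF)=\h B\otimes_KF/\fr mF.\]
This map commutes with $B$ and $\Der_K(B)$, and is the identity modulo $\fr m$. Its target is free, so its completion is an isomorphism by Nakayama's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{MainB}(b)}\label{ProofBb}
We apply Lemma \ref{Free} to three kinds of module.

\emph{The Cohen--Macaulay property.} Let $F=\Ext^j_A(\Ext^i_A(B,A),A)$. Since $U$ is flat over $A$,
\[F\otimes_AU=\Ext^j_{U^{\mathrm{op}}}\big(\Ext^i_U(B\otimes_AU,U),U\big).\]
So $R$ acts on $F\otimes_AU$ from the left, and hence on $F=(F\otimes_AU)\otimes_UA$. If $\Ext^i_A(B,A)_{\fr m}\neq0$, then $F_{\fr m}\ne0$ for some $j$, and $F_{\fr m}$ is free over $B_{\fr m}$ by the Lemma. So $\Ext^i_A(B,A)_{\fr m}$ is supported on all of $\Spec B_{\fr m}$. Its support has codimension at least $i$, so $i$ is at most the codimension $c$ of $Y$ at $y$. These Ext modules vanish for $i<c$. Thus only $i=c$ occurs, and $B_{\fr m}$ is Cohen--Macaulay.

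\emph{Bijectivity.} Let $\fr p\subset\fr m$ be a minimal prime of $B$. The elements of $R$ act as endomorphisms of the sheaf $\O_{Y\cap V}$. The ideal $\fr p$ consists of the functions that vanish on the complement of the other irreducible components, so it is stable under $R$. The Lemma for $F=B/\fr p$ gives $\fr p_{\fr m}=0$. So only one irreducible component of $Y\cap V$ passes through $y$, and this remains true after shrinking $V$ and extending $K$. Two $\Kb$-points of $\wt Y$ over $y$ would give two such components. Hence $\wt Y(\Kb)\to Y(\Kb)$ is bijective.

In particular $\h B$ is a domain, since it embeds in the completion of an excellent normal local ring. We note that the elements of $\h B$ killed by $\Der_K(B)$ are the constants. Indeed, if $z_1,\ldots,z_d\in B$ are parameters at $y$, then $\h B$ is finite over $K[[z_1,\ldots,z_d]]$, and non-zero multiples of the $\partial/\partial z_i$ lie in $\Der_K(B)$. An element killed by these has a minimal polynomial with coefficients in $K$. It lies in $K$ because the residue field is $K$.

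\emph{Smoothness in codimension two.} We first prove a purity statement. Let $S$ be a finite $B$-algebra which is reflexive as a module, and \'etale outside a closed subset $\Sigma$ of codimension at least two. We claim that $S$ is \'etale over $y$.

The ring $R$ acts on the functions on any space $Y'$ that is \'etale over $Y\cap V$. To see this, lift $Y'$ locally to a space \'etale over $V$, and pull back a representative $a\in U$ with $aI\subset IU$. The result does not depend on the choices, as one checks on germs at classical points, where an \'etale map becomes a local isomorphism after a finite extension of $K$. So $R$ acts on the analytic sections of $S$ over $(Y\cap V)\setminus\Sigma$.

These sections form the ring $S$ itself. Indeed, functions on a polydisc extend across closed analytic subsets of codimension two \cite{Lut}. The same then holds for $B$, which is projective over a Noether normalisation on each connected component. It holds for $S$ because $S$ is the kernel of a map of finite free $B$-modules.

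The Lemma now gives $\h S=\h B\otimes_KC$, where $C$ is the finite-dimensional subalgebra of $\h S$ killed by $\Der_K(B)$. Since $S$ is reduced and excellent, $\h S$ is reduced. So $C$ is \'etale over $K$, and the claim follows.

Suppose now that the normalisation of $B$ is not regular above a prime $\fr p$ of height two. We use Flenner's form of Mumford's theorem \cite{Flenner}: an excellent, normal, strictly henselian local $\bQ$-algebra of dimension two is regular if its punctured spectrum is simply connected. Finite \'etale coverings are invariant under universal homeomorphisms. So the punctured spectrum of the strict henselisation of $B_{\fr p}$ has a non-trivial connected finite \'etale covering.

Since $B$ is Cohen--Macaulay, the functions on this covering form a finite reflexive algebra, which is not \'etale. It descends to a finite reflexive algebra $S_1$ over an \'etale $B$-algebra $B_1$, whose non-\'etale locus $\Sigma\subset\Spec B_1$ is non-empty of codimension two. Choose a closed point of $\Sigma$. After a finite extension of $K$, the analytification of $\Spec B_1\to\Spec B$ is an isomorphism near a rational point above it. Transporting $S_1$ to $Y$ contradicts the purity statement at the image of that point. \qed

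\subsection{Proof of Theorem \ref{MainC}}\label{ProofC}
Transposition of differential operators on $X=\bD^2$ exchanges left and right modules without changing the action of functions, so we may use left modules. Put $U=\w\D(X)$ and $W=\w\D(Y)\subset U$. We need a coadmissible module $\M$ and an affinoid subdomain $X_1$ such that $\M(X)[x]=0$ and $\M(X_1)[x]\ne0$.

\emph{An example over every field.} For $m\ge1$, let
\[Q_m:=K\langle x\rangle\ho_K\big(W/W(y-\pi^m)\big),\]
with $\partial_x$ acting as $d/dx+\pi^{-m}$. This is a Fr\'echet $U$-module generated by $c_m=1\otimes1$, so it is coadmissible. The element $1-\pi^m\partial_x$ kills $c_m$ and is a unit in $U_n$ when $m>n$. So only finitely many $Q_m$ survive over each $U_n$, and $Q:=\prod_mQ_m$ is coadmissible. Let $c=(c_m)\in Q$, and put
\[M:=(Q\oplus U)/U\cdot(-c,x).\]
There is an exact sequence $0\to Q\to M\to U/Ux\to0$ of coadmissible modules. The element $x$ acts injectively on $Q$, and $(U/Ux)[x]=W$. By the snake lemma, $M[x]$ is the kernel of the natural map
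\[W\to Q/xQ=\prod_mW/W(y-\pi^m).\]
An element $\sum\partial_y^ka_k(y)$ of this kernel has $a_k(\pi^m)=0$ for all $k$ and $m$. A non-zero element of $K\langle y\rangle$ has only finitely many zeros, so $M[x]=0$. On $X_1=\{|y|=1\}$, however, the localisation of $Q$ vanishes. So $\M(X_1)[x]=\w\D(Y\cap X_1)\neq0$.

\emph{A weakly holonomic example.} Suppose that $K$ is discretely valued of residue characteristic $p$. As in \cite{BB}, we use a $p$-adic Liouville exponent. Choose $\lambda\in\bZ_p\setminus\bZ$ and positive integers $k_1<k_2<\cdots$ with $|\lambda-k_i|\le k_i^{-k_i}$. For instance, $\lambda$ can be a sufficiently sparse sum of powers of $p$, with partial sums $k_i$.

Let $F$ be the Fr\'echet completion of $\bigoplus_{j\in\bZ}Kv_j$ for the norms in which the $v_j$ are orthogonal and $|v_j|_n=\max(1,|\pi|^{nj})$. Define
\[xv_j=\begin{cases}v_{j+1}&j\ge0,\\(\lambda+j+1)v_{j+1}&j<0,\end{cases}\qquad\partial_xv_j=\begin{cases}(\lambda+j)v_{j-1}&j>0,\\v_{j-1}&j\le0.\end{cases}\]
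Then $[\partial_x,x]=1$, and $x$ and $\pi^n\partial_x$ have norm at most $1$ for $|\cdot|_n$. So $Q:=F\ho_KK\langle y\rangle$ is a Fr\'echet $U$-module. It is generated by $v_0$, which is killed by $x\partial_x-\lambda$ and $\partial_y$.

The operator $x$ is injective on $F$. The elements $u_i:=v_{-k_i-1}$ do not tend to zero, but $xu_i=(\lambda-k_i)v_{-k_i}$ does. Choose increasing powers $N_i$ of $p$ such that $N_iu_i\to0$ and $\pi^{N_i}u_i\to0$, and put
\[s:=\sum_iu_iy^{N_i}\in F[[y]].\]
Then $s\notin Q$, whereas $xs$ and $\partial_ys$ lie in $Q$. Also $s$ lies in $Q_1:=F\ho_KK\langle y/\pi\rangle$, which is the localisation of $Q$ to $X_1=\{|y|\le|\pi|\}$. Define
\[M:=(Q\oplus U)/\big(U\cdot(-xs,x)+U\cdot(-\partial_ys,\partial_y)\big),\]
and let $m\in M$ be the class of $(0,1)$. The inclusion $Q\subset Q_1$ extends to $M$ by $m\mapsto s$, so $Q\to M$ is injective. We obtain an exact sequence
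\[0\to Q\to M\to U/(Ux+U\partial_y)\to0.\]
Both outer terms are quotients of completions of holonomic $\D$-modules. Such completions are weakly holonomic, and weak holonomicity is preserved by coadmissible quotients and extensions \cite[\S 7]{ABW}. So $M$ is weakly holonomic.

The snake lemma identifies $M[x]$ with a $W$-submodule of $(M/Q)[x]=K\langle y\rangle$. This submodule does not contain $1$, because $xs\notin xQ$. The only proper ideal of $K\langle y\rangle$ that is stable under $\partial_y$ is zero, so $M[x]=0$. On the other hand, $m-s$ is a non-zero element of $\M(X_1)[x]$. \qed

\appendix
\section{Bijective morphisms of rigid spaces}

\subsection{A finiteness criterion}\label{Bij}
We use three results of Huber. The classical points of an affinoid are dense in its adic space for the constructible topology \cite[\S 4]{Hub1}. Properness of a separated morphism of finite type can be tested by the valuative criterion \cite[\S 1.3]{Hub2}. A proper quasi-finite morphism is finite \cite[Proposition 1.5.5]{Hub2}.

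\begin{prop}
Let $h\colon Z\to Y$ be a quasi-compact morphism of quasi-separated rigid spaces which is bijective on $\Kb$-points. Then $h$ is finite, and it is a homeomorphism of adic spaces.
\end{prop}
\begin{proof}
Over an affinoid, the image of a quasi-compact morphism is closed in the constructible topology. So such a morphism is surjective on adic points once it is surjective on classical points. This applies to $h$ and to its diagonal. The diagonal is therefore a surjective immersion. Hence $h$ is separated, and it is injective on points with values in any complete affinoid field $(C,C^+)$.

Suppose that we are given a $(C,C^+)$-point of $Y$, and a lift to $Z$ of the associated $(C,C^\circ)$-point. Since $h$ is surjective, the first point lifts to $Z$ over some extension of valued fields $(C_1,C_1^+)$. By injectivity, this lift agrees with the given one on $(C_1,C_1^\circ)$. So it is defined over $(C,C\cap C_1^+)=(C,C^+)$. Thus $h$ is proper. Being injective, it is finite. Finally, a closed continuous bijection is a homeomorphism.
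\end{proof}

\begin{thebibliography}{99}
\bibitem{ABLRS} J. Ansch\"utz, G. Bosco, A.-C. Le Bras, J. E. Rodr\'iguez Camargo and P. Scholze, \emph{Analytic de Rham stacks of Fargues--Fontaine curves}, arXiv:2510.15196.
\bibitem{A1} K. Ardakov, \emph{Equivariant $\D$-modules on rigid analytic spaces}, Ast\'erisque \textbf{423} (2021).
\bibitem{A2} K. Ardakov, \emph{Induction equivalence for equivariant $\D$-modules on rigid analytic spaces}, Represent. Theory \textbf{27} (2023); arXiv:2009.02981.
\bibitem{ABW} K. Ardakov, A. Bode and S. Wadsley, \emph{$\w\D$-modules on rigid analytic spaces III: weak holonomicity and operations}, Compos. Math. \textbf{157} (2021), 2553--2584.
\bibitem{AW1} K. Ardakov and S. Wadsley, \emph{$\w\D$-modules on rigid analytic spaces I}, J. Reine Angew. Math. \textbf{747} (2019), 221--275.
\bibitem{AW2} K. Ardakov and S. Wadsley, \emph{$\w\D$-modules on rigid analytic spaces II: Kashiwara's equivalence}, J. Algebraic Geom. \textbf{27} (2018), 647--701.
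\bibitem{BZN} D. Ben-Zvi and T. Nevins, \emph{Cusps and $\D$-modules}, J. Amer. Math. Soc. \textbf{17} (2004), 155--179.
\bibitem{BB} T. Bitoun and A. Bode, \emph{Extending meromorphic connections to coadmissible $\w\D$-modules}, J. Reine Angew. Math. \textbf{778} (2021), 97--118.
\bibitem{Bode} A. Bode, \emph{Six operations for $\w\D$-modules on rigid analytic spaces}, arXiv:2110.09398.
\bibitem{DNT} K. Divaani-Aazar, R. Naghipour and M. Tousi, \emph{Cohomological dimension of certain algebraic varieties}, Proc. Amer. Math. Soc. \textbf{130} (2002), 3537--3544.
\bibitem{Flenner} H. Flenner, \emph{Reine lokale Ringe der Dimension zwei}, Math. Ann. \textbf{216} (1975), 253--263.
\bibitem{Hub1} R. Huber, \emph{Continuous valuations}, Math. Z. \textbf{212} (1993), 455--477.
\bibitem{Hub2} R. Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Aspects of Mathematics E30, Vieweg, 1996.
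\bibitem{Lut} W. L\"utkebohmert, \emph{Der Satz von Remmert--Stein in der nichtarchimedischen Funktionentheorie}, Math. Z. \textbf{139} (1974), 69--84.
\bibitem{RC} J. E. Rodr\'iguez Camargo, \emph{The analytic de Rham stack in rigid geometry}, arXiv:2401.07738.
\bibitem{ST} P. Schneider and J. Teitelbaum, \emph{Algebras of $p$-adic distributions and admissible representations}, Invent. Math. \textbf{153} (2003), 145--196.
\bibitem{SS} S. P. Smith and J. T. Stafford, \emph{Differential operators on an affine curve}, Proc. London Math. Soc. \textbf{56} (1988), 229--259.
\bibitem{Soor} A. Soor, \emph{A six-functor formalism for quasi-coherent sheaves and stratifications on rigid-analytic varieties}, arXiv:2409.07592.
\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.
\bibitem{Swan} R. G. Swan, \emph{On seminormality}, J. Algebra \textbf{67} (1980), 210--229.
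\bibitem{Yang} H. Yang, \emph{On the derived ring of differential operators on a singularity}, arXiv:2110.03100.
\end{thebibliography}
\end{document}
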